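\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dl}{dl}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\ks}{k^{\mathrm{s}}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{thm}{Theorem}[section]
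\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Radicals and solvable subgroups of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cP$ be a geometric property of algebraic group schemes which passes to normal subgroups, quotients and extensions. We determine exactly when every algebraic group, or every affine one, has a largest normal subgroup with property $\cP$. This radical is compatible with all separable field extensions, and under any field extension it grows only by a unipotent group. The unipotent case strengthens a theorem of Sercombe. We deduce that every algebraic group has a largest solvable normal subgroup if the characteristic is not $2$, and we characterise the exceptions in characteristic $2$. Outside characteristic $2$ we also bound the derived length of a solvable subgroup scheme of $\GL_n$ by $5\log_9 n+O(1)$, with the optimal additive constant in each characteristic.
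\end{abstract}

\maketitle

\section{Introduction}

The structure theory of algebraic groups begins by factoring out a radical, that is, a largest normal subgroup of some prescribed kind. Among smooth connected subgroups, radicals exist for reasons of dimension. Among all subgroup schemes there are infinite ascending chains, and the existence of a radical is a real question.

Two such radicals were recently constructed by Sercombe. In \cite[Thm.\ 1.1]{S1} it is shown that an affine algebraic group $G$ has a largest unipotent normal subgroup $\Rad_u(G)$, compatible with separable algebraic field extensions. This is used in \cite[Thm.\ 1.2]{S2} to show that a connected algebraic group has a largest nilpotent normal subgroup. Here we settle the existence question for every geometric property which, like unipotency, passes to normal subgroups, quotients and extensions. We then study solvability in detail.

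Throughout, all fields have a fixed characteristic $p\geq 0$, and $k$ is a field with separable and algebraic closures $\ks\subseteq\kb$. An \textit{algebraic $k$-group} is a $k$-group scheme of finite type; it need not be affine, smooth or connected. Subgroups are closed subgroup schemes. If $p>0$ then $G_r$ denotes the $r$'th Frobenius kernel of $G$.

A property $\cP$ of algebraic groups, possessed by the trivial group, is a \textit{Serre property} if the following hold for every algebraic group $H$ over every field $k$.
\begin{itemize}
\item[(S1)] For any embedding of fields $k\to K$, $H$ has $\cP$ if and only if $H_K$ has $\cP$.
\item[(S2)] For any normal subgroup $N$ of $H$, $H$ has $\cP$ if and only if $N$ and $H/N$ have $\cP$.
\end{itemize}
Being unipotent, solvable, finite or affine are examples. If some normal $\cP$-subgroup of $G$ contains all the others, we call it the \textit{$\cP$-radical} $\Rad_{\cP}(G)$. Its existence is governed by four conditions.
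\begin{itemize}
\item[(R1)] If $p>0$ and $\alpha_p$ or $\Z/p$ has $\cP$, then $\Ga$ has $\cP$.
\item[(R2)] If $\mu_\ell$ has $\cP$ for some prime $\ell$, then $\Gm$ has $\cP$.
\item[(R3)] If $p>0$, $S$ is a split simply connected simple group and $S_1$ has $\cP$, then $S$ has $\cP$.
\item[(R4)] If some non-trivial finite commutative group has $\cP$, then all commutative algebraic groups have $\cP$.
\end{itemize}

\begin{thm}\label{main} Let $\cP$ be a Serre property.

(a) Every affine algebraic group, over every field of characteristic $p$, has a $\cP$-radical if and only if $\cP$ satisfies \textup{(R1)--(R3)}.

(b) Every algebraic group, over every field of characteristic $p$, has a $\cP$-radical if and only if $\cP$ satisfies \textup{(R1)--(R4)}.

(c) Let $G$ be an algebraic $k$-group such that $G_K$ has a $\cP$-radical for every field extension $K/k$. Then $\Rad_{\cP}(G_K)/\Rad_{\cP}(G)_K$ is always unipotent. It is trivial if $K/k$ is separable (algebraic or not).
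\end{thm}

Unipotency satisfies (R1) trivially, and (R2) and (R3) vacuously. So Theorem \ref{main} contains \cite[Thm.\ 1.1]{S1}. The next corollary shows how far the hypotheses of that result can be relaxed.

\begin{cor}\label{unip} Let $G$ be an algebraic $k$-group.

(a) If $G$ is affine or $p=0$, then $\Rad_u(G)$ exists and $\Rad_u(G_K)=\Rad_u(G)_K$ for every separable field extension $K/k$.

(b) If $k$ is perfect, $p>0$ and $G$ is not affine, then $\Rad_u(G)$ does not exist.

(c) For every inseparable field extension $K/k$, the equality in (a) fails for some affine $G$.
\end{cor}

Nilpotency is not a Serre property. Nevertheless, our lemmas remove the connectedness hypothesis from \cite[Thm.\ 1.2]{S2}.

\begin{cor}\label{fitting} Every algebraic $k$-group has a largest nilpotent normal subgroup, and it behaves under field extensions as in Theorem \ref{main}(c).
\end{cor}

Our main application is to solvability, where (R3) produces a genuine exception. We write $\Rad(G)$ for the largest solvable normal subgroup of $G$, when there is one. By the \textit{root system} of a smooth $k$-group $G$ we mean that of the quotient of $G^\circ_{\kb}$ by its largest smooth connected solvable normal subgroup.

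\begin{thm}\label{solv} Let $G$ be an algebraic $k$-group.

(a) If $p\neq 2$ then $\Rad(G)$ exists.

(b) Assume $p=2$. Then $\Rad(G)$ exists if and only if every connected normal subgroup of $G$ with solvable Lie algebra is solvable. For smooth $G$, this holds if and only if the root system of $G$ has no component of type $A_1$ or $B_2$.

(c) For any field extension $K/k$, $\Rad(G_K)$ exists if and only if $\Rad(G)$ does. In that case $\Rad(G_K)/\Rad(G)_K$ is unipotent, and it is trivial if $K/k$ is separable.
\end{thm}

For affine groups, part (a) has a much stronger uniform version. Zassenhaus \cite{Za} showed that the derived length of an abstract solvable linear group is bounded in terms of its degree, and Newman \cite{Ne} found the best bound. These theorems cover smooth subgroups of $\GL_n$, but they give no information about infinitesimal ones. We extend them to all subgroup schemes. Write $\dl(H)$ for the derived length of $H$, and set
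$$c_3:=7/2,\qquad c_p:=8-5\log_9 8=3.268\ldots\quad\text{for } p\neq 2,3.$$

\begin{thm}\label{length} Assume $p\neq 2$. Let $H$ be a solvable subgroup of the $k$-group $\GL_n$.

(a) If $H$ is absolutely irreducible then $\dl(H)\leq 5\log_9 n+c_p$.

(b) In general, $\dl(H)<5\log_9 n+c_p+2$.

(c) Over any algebraically closed field, the bound in (a) is attained for infinitely many $n$, and $c_p$ cannot be replaced by a smaller number in (b).
\end{thm}

In particular, if $p\neq2$ and $G\subseteq\GL_n$ then $\dl(\Rad(G))<5\log_9n+11/2$. Newman's constant for abstract irreducible groups is $c_0$ in every characteristic. So his bound remains true for group schemes when $p\geq 5$, but it is false when $p=3$; see Example \ref{three}. When $p=2$ there is no bound at all, even for $n=2$; see Example \ref{two}.

\section{The radical of a Serre property}\label{secrad}

This section contains the proofs of Theorem \ref{main} and Corollaries \ref{unip} and \ref{fitting}. As in \cite{S1}, the candidate for the radical is a schematic union. The first lemma extends \cite[Prop.\ 2.2]{S1} and \cite[Prop.\ 2.1]{S2} beyond the affine case. Our references for the basic theory of algebraic groups are \cite{DG} and \cite{Mi}.

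\begin{lem}\label{closure} Let $(f_i:Y_i\to X)_i$ be a family of morphisms of $k$-schemes of finite type. There is a closed subscheme $Z$ of $X$ such that, for every $k$-scheme $S$, the smallest closed subscheme of $X\times S$ through which all $f_i\times\mathrm{id}_S$ factor is $Z\times S$.
\end{lem}
\begin{proof} Cover $X$ by finitely many affine open sets $U$. Let $Z_U\subseteq U$ be cut out by the kernel of $\cO(U)\to\prod_i\cO(f_i^{-1}U)$. For any $k$-algebra $A$, the map $\cO(Z_U)\otimes A\to\prod_i(\cO(f_i^{-1}U)\otimes A)$ is injective, as one sees by choosing a basis of $A$. So all $f_i\times \mathrm{id}_S$ factor through a given closed subscheme of $X\times S$ if and only if $\coprod_U Z_U\times S\to X\times S$ does. Take $Z$ to be the schematic image of $\coprod_UZ_U\to X$. This morphism is quasi-compact, so its schematic image commutes with flat base change.
\end{proof}

If the $Y_i$ are closed subschemes of $X$, we call $Z$ their \textit{union}. We will use the following consequences freely.

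Unions commute with field extensions. The union $R$ of a directed set of normal subgroups of $G$ is a normal subgroup. Indeed, the preimage of $R$ under multiplication contains $N\times N'$ for all members $N,N'$, so it contains $R\times R$ by two applications of the lemma; inversion and conjugation are handled in the same way. Any quotient of $R$ is the union of the images of the members.

The derived subgroup $\D H$ of an algebraic group $H$ is obtained by applying the lemma to the maps $H^{2m}\to H$ given by products of $m$ commutators. So $\D H$ commutes with field extensions, and it is normal in $G$ whenever $H$ is.

If $p>0$ then a connected group is the union of its Frobenius kernels, since by Krull's intersection theorem this union is an open subgroup. Given a quotient map $f:H\to Q$, we may apply this to $f^{-1}(Q_1)^\circ$, which maps onto the finite group $Q_1$. We obtain
\begin{equation}\label{frob} Q_1\subseteq f(H_r)\quad\text{for all large } r.\end{equation}

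The next lemma isolates a stabilisation argument from the proof of \cite[Thm.\ 1.1]{S1}.

\begin{lem}\label{stab} Let $H$ be an algebraic $k$-group which is the union of a directed set $\mathcal N$ of normal subgroups. There is $N\in\mathcal N$ such that $H/N$ is smooth and connected, and every member of $\mathcal N$ has finite image in $H/N$.
\end{lem}
\begin{proof} We may assume $k=\kb$. Then $L:=H^\circ_{\red}$ is a smooth connected subgroup of finite index. As $\mathcal N$ is directed, we can choose $N\in\mathcal N$ so that $\dim N$ is maximal and the index of $NL$ in $H$ is minimal. For any $N'\in\mathcal N$ containing $N$, the group $N'/N$ is finite and $N'L=NL$. So $NL$ contains every member of $\mathcal N$. Hence $NL=H$, and $H/N$ is a quotient of $L$.
\end{proof}

Let $\cP$ be a Serre property. By (S2), the normal $\cP$-subgroups of an algebraic group $H$ form a directed set. We call $H$ \textit{$\cP$-dense} if it is their union. Quotients of $\cP$-dense groups are $\cP$-dense.

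\begin{prop}\label{dense} Suppose $\cP$ satisfies \textup{(R1)--(R3)}. Let $H$ be a $\cP$-dense algebraic $k$-group. If $H$ is affine, or if \textup{(R4)} holds, then $H$ has $\cP$.
\end{prop}
\begin{proof} We may assume $k=\kb$, and we induct on $\dim H$. By Lemma \ref{stab} and (S2), we may assume that $H$ is smooth, connected and non-trivial, and that it is the union of a directed set $\mathcal F$ of finite normal $\cP$-subgroups.

Let $M$ be a smooth connected normal subgroup of $H$. We claim that the smooth connected group $[H,M]$ is $\cP$-dense. Let $M'$ be the union of the $\cP$-subgroups $F\cap[H,M]$, for $F\in\mathcal F$. The commutator map sends each $F\times M$ into $M'$. By Lemma \ref{closure} it sends $H\times M$ into $M'$, so $M'=[H,M]$ as claimed.

If $[H,M]$ is neither $1$ nor $H$, then induction applies to both $[H,M]$ and $H/[H,M]$, and we are done. So we may assume that $[H,M]\in\{1,H\}$ for all such $M$. In particular $H$ is commutative or perfect.

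Suppose $H$ is commutative. Some member of $\mathcal F$ is non-trivial, so if (R4) holds then $H$ has $\cP$. Otherwise $H$ is affine, say $H=T\times U$ with $T$ a torus and $U$ an iterated extension of copies of $\Ga$. If $T\neq1$ then $\Gm$ is a quotient of $H$, so it has a non-trivial finite $\cP$-subgroup. Then some $\mu_\ell$ has $\cP$, and so does $T$ by (R2). Likewise, if $U\neq 1$ then $\Ga$ has a non-trivial finite $\cP$-subgroup. Then $p>0$ and this subgroup contains $\alpha_p$ or $\Z/p$, so $U$ has $\cP$ by (R1).

From now on suppose $H$ is perfect. It is affine by Chevalley's structure theorem. Let $M$ be its usual (smooth connected) unipotent radical. Since $[H,M]\subseteq M\neq H$, the group $M$ is central. If $M\neq1$ then some quotient of $H$ is a central extension of the reductive group $H/M$ by $\Ga$. Torsors under $\Ga$ over an affine scheme are trivial, so this extension is described by a class in the Hochschild cohomology group $H^2(H/M,k)$. This group vanishes by \cite[II.4.11]{Ja}. Hence $\Ga$ is a quotient of $H$, which is absurd. So $M=1$ and $H$ is semisimple. If $p=0$ then all members of $\mathcal F$ would lie in the finite center of $H$. Thus $p>0$.

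We next show that $H_1$ has $\cP$. Let $T$ be a maximal torus of $H$, with root system $\Phi$ and reflections $s_\alpha$. The homomorphism
$$\varphi:T^\Phi\to T,\qquad (t_\alpha)\mapsto\prod_{\alpha}t_\alpha\, s_\alpha(t_\alpha)^{-1}=\prod_\alpha\alpha^\vee(\alpha(t_\alpha))$$
is surjective, as $H$ is semisimple. By (\ref{frob}) there is $r\geq 1$ with $T_1\subseteq\varphi((T_r)^\Phi)$. Choose $F\in\mathcal F$ with $F\cap H_r$ of maximal order. For each $F'\in\mathcal F$, the commutator map sends $F'\times H_r$ into $F'\cap H_r\subseteq F$. By Lemma \ref{closure} it sends $H\times H_r$ into $F$. Commutators of $T_r$ with representatives of the $s_\alpha$ now show that $T_1\subseteq F$. Moreover $\Ad(t)X-X\in\Lie(F)$ for all $t\in T(k)$ and $X\in\Lie(H)$, so $\Lie(F)$ contains every root space. Hence $\Lie(F)=\Lie(H)$. That is, $H_1\subseteq F$, so $H_1$ has $\cP$.

Finally, let $\pi:\widetilde H\to H$ be the simply connected central cover. The normal subgroup $\pi(\widetilde H_1)$ of $H_1$ has $\cP$. The group $\widetilde H_1\cap\ker\pi$ has height at most $1$ and lies in a torus, so it is isomorphic to $(\mu_p)^m$ for some $m\geq0$. Since $\widetilde H_1$ and $H_1$ have the same order, $H_1/\pi(\widetilde H_1)$ has order $p^m$. It is a quotient of $T_1$, because the image of $d\pi$ contains all root spaces. So it too is isomorphic to $(\mu_p)^m$, and this group therefore has $\cP$. By (S2), $\widetilde H_1$ has $\cP$. By (R3), each simple factor of $\widetilde H$ has $\cP$. Hence so do $\widetilde H$ and $H$.
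\end{proof}

We now turn to field extensions. For the smooth connected unipotent radical, the separable case of the next result is \cite[Prop.\ 1.1.9]{CGP}.

\begin{prop}\label{basechange} Let $\cP$ be any property which satisfies \textup{(S1)} and passes to normal subgroups. Let $G$ be an algebraic $k$-group such that, for every field extension $K/k$, the group $G_K$ has a largest normal $\cP$-subgroup $R[K]$. Then $R[K]/R[k]_K$ is unipotent, and it is trivial if $K/k$ is separable.
\end{prop}
\begin{proof} For $k\subseteq K\subseteq L$ we have $R[K]_L\subseteq R[L]$. Call $L/K$ \textit{good} if equality holds. By (S1), this happens exactly when the subscheme $R[L]$ descends to $K$. A tower of two extensions is good if and only if both steps are good.

Suppose $K$ is the fixed field of a group of automorphisms of $L$. By (S1) these automorphisms preserve $R[L]$. So for each affine open $U\subseteq G_K$, the ideal of $R[L]$ is an invariant $L$-subspace of $\cO(U)\otimes_KL$, and is therefore spanned by elements of $\cO(U)$. Hence $L/K$ is good. This applies to $K^{\mathrm s}/K$, and to $K^{\mathrm s}(t)/K^{\mathrm s}$ using the translations of $t$. It follows that separable algebraic extensions and the extensions $K(t)/K$ are good. Thus all finitely generated separable extensions are good. For any separable $K/k$, the subgroup $R[K]$ descends to a finitely generated subextension $K_0/k$. Then $K/K_0$ and $K_0/k$ are good, so $K/k$ is good.

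Now let $K/k$ be arbitrary. The extensions $\ks/k$ and $\overline K/\kb$ are separable, and $R[K]_{\overline K}\subseteq R[\overline K]$. So it suffices to treat the case $k=\ks$, $K=\kb$. Then $R[\kb]$ descends to a normal $\cP$-subgroup $M$ of $G_{k'}$, for a finite purely inseparable extension $k'/k$. Put $Q:=G_{k'}/M$. Algebraic groups are quasi-projective, so the Weil restriction $R_{k'/k}(Q)$ exists. Let $N$ be the kernel of the natural map $G\to R_{k'/k}(Q)$. The projection $G_{k'}\to Q$ factors as
$$G_{k'}\longrightarrow R_{k'/k}(Q)_{k'}\xrightarrow{\ q\ }Q.$$
So $N_{k'}$ is a normal subgroup of $M$, whence $N\subseteq R[k]$. Also $M/N_{k'}$ embeds in $\ker q$.

It remains to see that $\ker q$ is unipotent. The ring $k'\otimes_kk'$ is local Artinian with residue field $k'$, and $q$ is reduction modulo its maximal ideal $\mathfrak m$. The kernels of reduction modulo the powers $\mathfrak m^i$ form a finite filtration of $\ker q$. Its successive quotients embed in the vector groups $\Lie(Q)\otimes_{k'}\mathfrak m^i/\mathfrak m^{i+1}$, as required.
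\end{proof}

\underline{Proof of Theorem \ref{main}.}

\begin{proof} Part (c) is a case of Proposition \ref{basechange}. The union of the normal $\cP$-subgroups of $G$ is a $\cP$-dense normal subgroup, so the ``if'' directions of (a) and (b) follow from Proposition \ref{dense}.

Suppose all affine groups have $\cP$-radicals, so that every $\cP$-dense affine group has $\cP$. If $p>0$ then $\Ga$ is the union of the groups $\alpha_{p^r}$, and also the union of the \'etale groups $\ker(x\mapsto x^{p^r}-x)$. This gives (R1). The group $\Gm$ is the union of the $\mu_{\ell^r}$, which gives (R2). A group $S$ as in (R3) is the union of the $S_r$, and $S_{r+1}/S_r\cong S_1$. This gives (R3).

Now suppose all algebraic groups have $\cP$-radicals, and some non-trivial finite commutative group has $\cP$. By (S1) we may work over algebraically closed fields, and for a group defined over the prime field the choice of field is immaterial. Passing to a simple subgroup, we see that some $\mu_\ell$, or $\alpha_p$, or $\Z/p$ has $\cP$. In the last two cases $\Ga$ has $\cP$, so $\Z/p$ does. An ordinary elliptic curve is the union of its subgroups $\Z/p^r$, so it has $\cP$, and it contains $\mu_\ell$. Thus in all cases $\Gm$ has $\cP$.

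Fix a prime $\ell\neq p$. Then $\Z/\ell$ has $\cP$. Any abelian variety $A$ is the union of the $A[\ell^r]$, so it has $\cP$. If $p>0$ it follows that $\Z/p$ has $\cP$, and so does $\Ga$. If $p=0$, take a non-split commutative extension $E'$ of an elliptic curve $E$ by $\Ga$. The union of the groups $E'[\ell^r]\cong E[\ell^r]$ has $\cP$ and maps onto $E$. As the extension does not split, this union meets $\Ga$ non-trivially, so it contains $\Ga$. Again $\Ga$ has $\cP$.

Every commutative algebraic group over an algebraically closed field is an iterated extension of abelian varieties and subgroups of $\Ga$ and $\Gm$. So (R4) holds.
\end{proof}

\underline{Proof of Corollary \ref{unip}.}

\begin{proof} (a). If $p=0$ then finite unipotent groups are trivial, so (R4) is vacuous. Now apply Theorem \ref{main}.

(b). Let $A$ be the smallest normal subgroup of $G$ with affine quotient. It is central in $G^\circ$ and, as $p>0$, it is an extension of an abelian variety $B$ by a torus \cite[Thm.\ 1 and \S5.5]{Br}. Here $B\neq0$, since $G$ is not affine. As $k$ is perfect, $A[p^r]$ is canonically the product of a unipotent group $U(r)$ and a group of multiplicative type. The group $U(r)$ is centralised by $G^\circ$ and normalised by $G(\kb)$, so it is normal in $G$. It maps onto the unipotent part of $B[p^r]$, which has order at least $p^r$. So a largest unipotent normal subgroup of $G$ would meet $A$ in a group of positive dimension. This is impossible, since $A_{\kb}$ contains no copy of $\Ga$.

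(c). Choose a finite extension $k'/k$ such that $K\otimes_kk'$ has non-zero nilradical $\mathfrak n$, and let $G:=R_{k'/k}(\Gm)$. By adjunction, $G$ has no non-trivial unipotent subgroup. However $1+\mathfrak n$ is a non-trivial unipotent subgroup of the commutative group $G_K$.
\end{proof}

\underline{Proof of Corollary \ref{fitting}.}

\begin{proof} An algebraic group is nilpotent of class at most $c$ if and only if its $(c+1)$-fold commutator map is trivial. So Fitting's theorem for abstract groups, applied to points over $k$-algebras, shows that a product of two nilpotent normal subgroups is nilpotent. Let $R$ be the union of all nilpotent normal subgroups $N$ of $G$. As $R^\circ$ is open and closed in $R$, it is the union of the groups $N\cap R^\circ$. Being connected, it has a largest nilpotent normal subgroup by \cite[Thm.\ 1.2]{S2}. Hence $R^\circ$ is nilpotent. By Lemma \ref{stab} we have $R=NR^\circ$ for some $N$, so $R$ is nilpotent. Proposition \ref{basechange} gives the remaining assertion.
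\end{proof}

\section{The largest solvable normal subgroup}

Our aim here is Theorem \ref{solv}. Solvability is a Serre property which clearly satisfies (R1), (R2) and (R4). To handle (R3) we compare it with a weaker property. Say that $H$ is \textit{Lie-solvable} if $\Lie(H)$ is solvable. By left exactness of $\Lie$, this property passes to subgroups and extensions, and it holds for solvable groups.

\begin{lem}\label{liesolv} Assume $p>0$. An algebraic group $H$ is Lie-solvable if and only if every $H_r$ is solvable. Lie-solvability is a Serre property, and it satisfies \textup{(R1)--(R4)}.
\end{lem}
\begin{proof} A non-zero solvable restricted Lie algebra has a non-zero commutative restricted ideal, generated by the last non-zero term of its derived series. By induction and the equivalence between restricted Lie algebras and groups of height at most $1$ \cite[II, \S7, 4.1]{DG}, a Lie-solvable group of height $1$ is solvable. The group $H_{r+1}/H_r$ embeds in a Frobenius twist of $H_1$. This proves the first assertion. By (\ref{frob}), Lie-solvability then passes to quotients, so it is a Serre property. It satisfies (R1)--(R4) because it holds for commutative groups and depends only on $H_1$.
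\end{proof}

The following fact is classical; we include a proof for convenience.

\begin{lem}\label{types} Let $S$ be a split simply connected simple $k$-group. Then $S$ is Lie-solvable if and only if $p=2$ and $S$ is $\SL_2$ or $\Sp_4$.
\end{lem}
\begin{proof} The group $S$ contains $\SL_2$, and $\mathfrak{sl}_2$ is perfect if $p\neq2$. Let $p=2$. Unless $S$ has type $A_1$ or $B_2$, it has a subsystem subgroup of type $A_2$, so $\Lie(S)$ contains the simple algebra $\mathfrak{sl}_3$.

Since $\mathfrak{sl}_2\subseteq\mathfrak{sp}_4$, it remains to show that $\mathfrak{sp}_4$ is solvable. It consists of the block matrices $\left(\begin{smallmatrix}A&B\\C&A^t\end{smallmatrix}\right)$ with $B,C$ symmetric. In its derived algebra $B$ and $C$ have the form $X+X^t$, so they are multiples of $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In the second derived algebra we then also have $\mathrm{tr}(A)=0$. Now $AJ+JA^t=\mathrm{tr}(A)J$, and $[\mathfrak{sl}_2,\mathfrak{sl}_2]$ consists of scalars. So the third derived algebra consists of scalars.
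\end{proof}

\underline{Proof of Theorem \ref{solv}.}

\begin{proof} If $p\neq2$ then (R3) holds vacuously for solvability, by Lemma \ref{types}. So (a), and (c) for $p\neq 2$, follow from Theorem \ref{main}.

Assume $p=2$. By Lemma \ref{liesolv} and Theorem \ref{main}, $G$ has a largest Lie-solvable normal subgroup $L(G)$. The first assertion of (b) says that $\Rad(G)$ exists if and only if $L(G)^\circ$ is solvable. If $\Rad(G)$ exists then it contains every Frobenius kernel of $L(G)$, and hence $L(G)^\circ$. Conversely, suppose $L(G)^\circ$ is solvable, and let $R$ be the union of the solvable normal subgroups of $G$. Then $R\subseteq L(G)$, so $R^\circ$ is solvable. By Lemma \ref{stab}, $R=NR^\circ$ for some solvable normal $N$. So $R$ is solvable.

Next we prove (c). Put $L:=L(G)_K$ and $L':=L(G_K)$. By Theorem \ref{main}(c), $L'/L$ is unipotent. So the connected group $L'^\circ/L^\circ$ is an extension of a unipotent group by the \'etale, hence central, normal subgroup $(L\cap L'^\circ)/L^\circ$. Therefore $L'^\circ$ is solvable if and only if $L^\circ$ is. This proves the first assertion of (c), and Theorem \ref{main}(c) then gives the second.

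Finally, let $G$ be smooth. By (c) we may assume $k=\kb$. Let $\Sigma$ be the largest smooth connected solvable normal subgroup of $G^\circ$. Since $G^\circ/Z(G^\circ)$ is affine \cite[Cor.\ 8.11]{Mi}, the group $S:=G^\circ/\Sigma$ is affine and hence semisimple. By Lemmas \ref{liesolv} and \ref{types}, a simple factor of $S$ is Lie-solvable exactly when it has type $A_1$ or $B_2$.

If there are such factors, then the preimage of their product is a connected Lie-solvable normal subgroup of $G$ which is not solvable. Suppose there are none, and let $M$ be the image of $L(G)^\circ$ in $S$. Then $M_{\red}$ is a smooth connected Lie-solvable normal subgroup of $S$, so it is trivial. Thus $M$ is infinitesimal, and it is solvable by Lemma \ref{liesolv}. Hence $L(G)^\circ$ is solvable.
\end{proof}

\begin{example}\label{two} Let $p=2$. The Frobenius kernels of $\SL_2$ are solvable normal subgroups whose union is $\SL_2$. Their derived lengths are unbounded. Otherwise they would all satisfy one iterated commutator identity, and by Lemma \ref{closure} so would the non-solvable group $\SL_2(\kb)$.
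\end{example}

\section{Derived length}

It remains to establish Theorem \ref{length}. Derived length is unchanged by field extensions, so from now on $k=\kb$ and $p\neq2$. Write $\lambda(x):=5\log_9x$. We use two results on abstract groups.
\begin{itemize}
\item[(D)] A solvable permutation group of degree $m$ has derived length at most $\lambda(m)$ (Dixon \cite{Di}).
\item[(N)] A completely reducible solvable linear group of degree $n$ has derived length at most $\lambda(n)+c_0$ (Newman \cite{Ne}; see also \cite[Thm.\ 4.4]{EM}).
\end{itemize}
Our proof follows the classical division into imprimitive and primitive groups, as in \cite{Su} and \cite{Ne}. Systems of imprimitivity become finite schemes, possibly non-reduced, as in the Clifford theory of finite group schemes \cite{Vo}. The new minimal normal subgroups which have to be controlled are the groups $(\alpha_p)^b$.

We first record what (D) and (N) say about groups over prime fields. The construction in (b) is the standard one for the normaliser of a Heisenberg group.

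\begin{lem}\label{finite} Let $\ell$ be a prime and let $\Gamma$ be an irreducible solvable subgroup of $\GL_b(\F_\ell)$.

(a) We have $1+\dl(\Gamma)\leq\lambda(\ell^b)$.

(b) Suppose $b=2a$ and $\Gamma\subseteq\Sp_{2a}(\F_\ell)$. Over any algebraically closed field $K$ in which $\ell\neq0$ there is a smooth irreducible solvable subgroup of $\GL_{\ell^a}$ of derived length $2+\dl(\Gamma)$. In particular, $2+\dl(\Gamma)\leq\lambda(\ell^a)+c_0$.
\end{lem}
\begin{proof} Put $N:=\F_\ell^b$ and $d:=\dl(\Gamma)$. For $i<d$ the submodule $[N,\D^i\Gamma]$ is non-zero, so it equals $N$. Hence $\D^dX=N$ for any extension $X$ of $\Gamma$ by the module $N$. Applying (D) to $N\rtimes\Gamma$ gives (a).

For (b), consider the $\ell^a$-dimensional space of $K$-valued functions on $\F_\ell^a$. Let $A$ be the group of operators generated by scalars, translations and multiplication by characters. Then $A/K^\times\cong N$, the commutator pairing is the symplectic form, and coset representatives for $K^\times$ in $A$ form a basis of the matrix algebra. Central extensions of $N$ by the divisible group $K^\times$ are determined by their commutator pairings. So each element of $\Gamma$ lifts to an automorphism of $A$ fixing $K^\times$, and by Skolem--Noether this is conjugation by a matrix.

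Let $\widetilde\Gamma$ be the group of all matrices which normalise $A$ and act on $N$ through $\Gamma$. One which acts trivially on $N$ acts on $A$ through $\Hom(N,K^\times)$, that is, by an inner automorphism, so it lies in $A$. Thus $\widetilde\Gamma/A\cong\Gamma$, and $\widetilde\Gamma$ is closed. By the first paragraph $K^\times\cdot\D^d\widetilde\Gamma=A$, so $\dl(\widetilde\Gamma)=d+2$. The last assertion follows from (N). [N.B. In this lemma $K$ may have any characteristic other than $\ell$.]
\end{proof}

Until the end of Proposition \ref{irred}, assume $p>2$. By the descending chain condition, every non-trivial normal subgroup of an algebraic group contains a minimal one.

\begin{lem}\label{minimal} Let $N$ be a minimal normal subgroup of a solvable affine $k$-group $H$, and let $\Gamma$ be the image of $H$ in the automorphism group scheme of $N$. One of the following holds.

(i) $N\cong(\Z/\ell)^b$ or $(\mu_\ell)^b$ for a prime $\ell$, and $\Gamma$ is an irreducible subgroup of the constant group $\GL_b(\F_\ell)$.

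(ii) $N\cong(\alpha_p)^b$, and $\Gamma$ is an irreducible subgroup of $\GL_b$.
\end{lem}
\begin{proof} By minimality $\D N=1$, and $N\cap H_1$ is either $1$ or $N$. In the first case $N$ is constant, and minimality gives (i). In the second case $N$ has height $1$, and the normal subgroups of $H$ inside $N$ correspond to the $H$-stable restricted subalgebras of $\mathfrak n:=\Lie(N)$. As $\mathfrak n$ is commutative, the $p$-operation on $\mathfrak n\otimes A$ is $p$-semilinear for every $k$-algebra $A$. So its image on $\mathfrak n$ is an $H$-stable restricted subalgebra, and the $p$-operation is bijective or zero.

If it is bijective then $N\cong(\mu_p)^b$, and Cartier duality gives (i). If it is zero then $N\cong(\alpha_p)^b$, with automorphism group scheme $\GL(\mathfrak n)$. Every subspace of $\mathfrak n$ is then a restricted subalgebra, so $\mathfrak n$ is irreducible.
\end{proof}

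The \textit{index} of a subgroup $L$ of $H$ is the degree of the scheme $H/L$, when this scheme is finite. The next two lemmas deal with the imprimitive and primitive cases.

\begin{lem}\label{imprim} Let $H$ be an irreducible subgroup of $\GL(V)$, with a commutative normal subgroup $A$ which is not contained in the scalars. Then there is a subgroup $L$ of finite index $m\geq2$ in $H$, and an irreducible quotient $W$ of the $L$-module $V$, such that $m\dim W\leq\dim V$.
\end{lem}
\begin{proof} Let $E$ be the image of the algebra $\cO(A)^*$ in $\End(V)$. It is commutative, of dimension $m\geq2$. It is stable under conjugation by $H$, as its annihilator is the kernel of the $H$-equivariant map $\End(V)^*\to\cO(A)$. If $I$ is a non-zero $H$-stable ideal of $E$ then $IV=V$ by irreducibility, so $I=E$ by Nakayama's lemma. Thus the finite scheme $X:=\Spec E$ has no non-empty proper $H$-stable closed subscheme.

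Let $L$ be the stabiliser of a point $x\in X(k)$. The orbit $H/L$ is an $H$-stable subscheme of $X$, and it is closed because $X$ is finite. So $H/L\cong X$. We may view $V$ as an $H$-equivariant coherent sheaf on $X$. Its fibre $V(x)$ is a quotient $L$-module of $V$, and its pullback along the faithfully flat orbit map $H\to X$ is $\cO_H\otimes V(x)$. Hence $V$ is locally free of constant rank over $E$, and $\dim V=m\dim V(x)$. Take $W$ to be an irreducible quotient of $V(x)$.
\end{proof}

\begin{lem}\label{prim} Let $H$ be a solvable subgroup of $\GL(V)$ which strictly contains the group $Z$ of scalars. Suppose every commutative normal subgroup of $H$ lies in $Z$. Then $H/Z$ has a minimal normal subgroup $M$ such that, with $\Gamma$ the group of automorphisms induced on $M$,
$$\dl(H)\leq2+\dl(\Gamma).$$
Moreover $M$ has order $\ell^{2a}$, where $\ell$ is prime and $\ell^a\leq\dim V$. Either $\ell\neq p$, $M\cong(\Z/\ell)^{2a}$ and $\Gamma\subseteq\Sp_{2a}(\F_\ell)$; or $\ell=p$ and $M\cong(\alpha_p)^{2a}$.
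\end{lem}
\begin{proof} Put $n:=\dim V$ and $\overline H:=H/Z$. Let $N$ be any finite commutative normal subgroup of $\overline H$, with preimage $A$ in $H$. The commutator in $A$ gives an alternating $H$-invariant pairing $e:N\times N\to Z=\Gm$. The center of $A$ is normal in $H$, so it equals $Z$. Hence the induced map $\psi$ from $N$ to its Cartier dual $N^\vee$ has trivial kernel, and so is an isomorphism.

We claim that $N$ has order at most $n^2$. Let $R:=\cO(N)$. Since $R$ is Artinian, the universal point $x\in N(R)$ lifts to a matrix $g\in A(R)\subseteq\End(V)\otimes R$. The group $N$ acts on $\End(V)$ by conjugation, and $y\cdot g=e(y,x)g$ for every point $y$ of $N$ over an $R$-algebra. In terms of the corresponding action of $\cO(N)^*=\cO(N^\vee)$ on $\End(V)$, this says that
$$(u\otimes1)\cdot g=(1\otimes\psi^*(u))\,g\qquad\text{for all }u\in\cO(N^\vee).$$
The entries of the left hand side are $k$-linear combinations of those of $g$, and $\psi^*$ is surjective. So the $k$-span of the entries of $g$ is an ideal of $R$. As $g$ is invertible, this ideal is $R$. Hence $\dim R\leq n^2$, as claimed.

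The minimal normal subgroups of $\overline H$ are finite and commutative by Lemma \ref{minimal}, and distinct ones commute. By the claim, there is a product $N$ of finitely many of them which contains them all. Let $C$ be the centraliser of $N$ in $\overline H$. Taking commutators in $H$ gives an $\overline H$-equivariant homomorphism $C\to N^\vee$ which extends $\psi$. Its kernel is normal in $\overline H$ and meets $N$ trivially. So the kernel contains no minimal normal subgroup, and is trivial. Thus $C$ is commutative. The group $\overline H/C$ embeds in the product of the groups induced on the chosen factors of $N$. Choosing the factor $M$ for which $\dl(\Gamma)$ is largest, we get $\dl(H)\leq2+\dl(\Gamma)$.

By the first two paragraphs, $M$ is self-dual of order at most $n^2$. This excludes $(\Z/p)^b$ and $(\mu_p)^b$. If $M\cong(\Z/\ell)^b$ with $\ell\neq p$, then $e$ is a $\Gamma$-invariant symplectic form and $b$ is even. If $M\cong(\alpha_p)^b$, then $d\psi$ identifies $\Lie(M)$ with $\Lie(M^\vee)=\Hom(M,\Ga)=\Lie(M)^*$. The resulting non-degenerate bilinear form is skew-symmetric, since $e(x,y)=e(y,x)^{-1}$. As $p\neq2$, again $b$ is even.
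\end{proof}

Let $\beta(n)$ be the supremum of the derived lengths of the irreducible solvable subgroups of the $k$-group $\GL_n$.

\begin{prop}\label{irred} We have $\beta(n)\leq\lambda(n)+c_p$ for all $n$. Moreover $\beta(1)=1$ and $\beta(2)\leq4$.
\end{prop}
\begin{proof} The case $n=1$ is clear. Let $n\geq2$, and assume the assertions in all smaller degrees. We first check that
\begin{align}
1+\beta(a)&\leq\lambda(p^a)&&\text{if }1\leq a<n,\label{ineqone}\\
2+\beta(2a)&\leq\lambda(p^a)+c_p&&\text{if }2\leq 2a<n.\label{ineqtwo}
\end{align}
We use $\lambda(p^a)\geq5a/2$ and $3<c_p\leq7/2$, along with $\lambda(3)=5/2$, $\lambda(4)<3.2$, $\lambda(5)>3$ and $\lambda(6)<4.1$. Note also that $\lambda(a+1)-\lambda(a)<1$ for $a\geq 3$.

For $a=1,2$ the left side of (\ref{ineqone}) is at most $2$ and $5$ respectively. For $a\geq3$ it is at most $9/2+\lambda(a)\leq5a/2$. For $a=1$ the left side of (\ref{ineqtwo}) is at most $6$, while $\lambda(3)+c_3=6$ and $\lambda(p)+c_p>6$ for $p\geq5$. For $a=2$ it is at most $8<5+c_p$, because $\beta(4)$ is an integer less than $7$. For $a\geq3$ we have $2+\lambda(2a)\leq5a/2$. This proves both inequalities.

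Next we prove a version of (D) for group schemes: \textit{if $L$ has index $m\leq n$ in a solvable affine $k$-group $H$, then}
\begin{equation}\label{perm}\D^{\lfloor\lambda(m)\rfloor}H\subseteq L.\end{equation}
We induct on $m$, the case $m=1$ being trivial. The index is multiplicative in towers, and $\lfloor\lambda(m')\rfloor+\lfloor\lambda(m'')\rfloor\leq\lfloor\lambda(m'm'')\rfloor$. So we may assume that $L$ is a maximal proper subgroup. After factoring out the kernel of the action on $H/L$, we may also assume that $L$ contains no non-trivial normal subgroup of $H$.

Let $N$ be a minimal normal subgroup of $H$. It is commutative, and $H=NL$. The centraliser of $N$ in $L$ is normalised by both $N$ and $L$, so it is trivial. In particular $N\cap L=1$. Thus $N$ has order $m$, and $L$ is isomorphic to the group $\Gamma$ of Lemma \ref{minimal}. So $\dl(H)\leq1+\dl(\Gamma)$. In case (i) of that lemma, this is at most $\lambda(m)$ by Lemma \ref{finite}(a). In case (ii) we have $b<p^b=m\leq n$, so (\ref{ineqone}) gives the same bound. This proves (\ref{perm}).

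Now let $H$ be an irreducible solvable subgroup of $\GL(V)$, where $\dim V=n$. Enlarging $H$, we may assume that it contains the scalars.

Suppose $H$ has a non-scalar commutative normal subgroup. Take $L$, $m$ and $W$ as in Lemma \ref{imprim}, and put $d:=\lfloor\lambda(m)\rfloor+\beta(\dim W)$. By (\ref{perm}), $\D^dH$ lies in $L$ and acts trivially on $W$. So its fixed space in $V^*$ is non-zero. This space is an $H$-submodule, as $\D^dH$ is normal in $H$. Hence $\D^dH=1$, and
$$\dl(H)\leq d\leq\lambda(m)+\lambda(n/m)+c_p=\lambda(n)+c_p.$$
If $n=2$ then $d=2$.

Otherwise, take $\ell$, $a$ and $\Gamma$ as in Lemma \ref{prim}; the group $\Gamma$ is irreducible by Lemma \ref{minimal}. If $\ell\neq p$ then $\dl(H)\leq\lambda(\ell^a)+c_0\leq\lambda(n)+c_p$ by Lemma \ref{finite}(b). If $\ell=p$ then $2a<p^a\leq n$, so (\ref{ineqtwo}) gives $\dl(H)\leq\lambda(n)+c_p$. Finally, if $n=2$ then $\ell=2$ and $a=1$. So $\Gamma\subseteq\Sp_2(\F_2)$ has derived length at most $2$, and $\dl(H)\leq4$.
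\end{proof}

[N.B. The inequality $2a<p^a$, which drives the induction, fails exactly when $p=2$ and $a\in\{1,2\}$. Compare the groups $\Sp_2=\SL_2$ and $\Sp_4$ of Lemma \ref{types}.]

\underline{Proof of Theorem \ref{length}(a) and (b).}

\begin{proof} Part (a) is Proposition \ref{irred} if $p>2$. If $p=0$ then $H$ is smooth, and (a) is (N).

For (b) we use a dyadic packing argument, borrowed from the theory of alphabetic codes \cite{GM}. Let $0=V_0\subset\dots\subset V_t=k^n$ be a composition series for $H$. Let $n_i:=\dim V_i/V_{i-1}$, and let $d_i$ be the derived length of the image of $H$ in $\GL(V_i/V_{i-1})$. We have $2^{\lambda(x)}=x^\theta$, where $\theta=\log_932>1$. So by (a),
$$s:=\sum_i2^{d_i}\leq2^{c_p}\sum_in_i^\theta\leq2^{c_p}n^\theta=2^{\lambda(n)+c_p}.$$

A \textit{dyadic interval} is one of the form $[j2^e,(j+1)2^e)$ with $j,e\geq0$ integers. Place disjoint dyadic intervals $I_1,\dots,I_t$ of lengths $2^{d_1},\dots,2^{d_t}$ from left to right, each as far left as possible. The gap before $I_i$ is shorter than $I_i$, so all of them lie in $[0,2s)$. Hence they lie in a dyadic interval $[0,2^e)$ with $e<\log_2s+2$.

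It now suffices to show the following: if $I_i,\dots,I_j$ lie in a dyadic interval $J$ of length $2^e$, then $\D^eH$ acts trivially on $V_j/V_{i-1}$. We induct on $e$. If $i=j$ then $d_i\leq e$ and the assertion is clear. Otherwise, each of these intervals lies in one of the two halves of $J$. By induction there is a submodule of $V_j/V_{i-1}$ such that $\D^{e-1}H$ acts trivially on it and on the quotient. So $\D^{e-1}H$ acts on $V_j/V_{i-1}$ through a commutative group, as required.
\end{proof}

The extremal groups are built from the following two examples.

\begin{example}\label{three} Let $p=3$ and $V:=k[t]/(t^3)$. Let $x$ be multiplication by $t$ and let $y:=d/dt$. These operators act irreducibly, and satisfy $[y,x]=1$ and $x^3=y^3=0$. By counting dimensions, these relations present the algebra $\End(V)$. By Jacobson's formula, every linear combination of $x$ and $y$ has cube zero. So $\SL_2(k)$ acts on $\End(V)$ by linear substitutions in $x,y$, and hence embeds in $\PGL(V)(k)$. It normalises the height $1$ subgroup $N\cong(\alpha_3)^2$ of $\PGL(V)$ whose Lie algebra is spanned by the images of $x$ and $y$.

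Let $\Gamma\subseteq\SL_2(k)$ be the preimage of the subgroup $\PGL_2(\F_3)$ of $\PGL_2(k)$, which is the symmetric group of degree $4$. Then $\D^2\Gamma$ is quaternion of order $8$, and $\D^3\Gamma=\{\pm1\}$. Since $-1$ inverts $N$ and squaring is an automorphism of $N$, we get $\D^4(N\rtimes\Gamma)=N$. Let $H$ be the preimage of $N\rtimes\Gamma$ in $\GL(V)$. The preimage of $N$ is irreducible and non-commutative, as its Lie algebra contains $x$ and $y$. So $H$ is an irreducible solvable subgroup of $\GL_3$ with
$$\dl(H)=6=\lambda(3)+c_3.$$
By (N), no smooth irreducible solvable subgroup of $\GL_3$ has derived length greater than $5$.
\end{example}

\begin{example}\label{eight} Let $p\neq2,3$. Here the classical example behind Newman's constant suffices. The semilinear unitary group $\Gamma:=\GU_3(2)\rtimes\Z/2$ acts irreducibly on $\F_4^3=\F_2^6$, and preserves the symplectic form given by the trace of the Hermitian form. Its quotient by $\F_4^\times$ is $\AGL_2(\F_3)$, and the preimage of the translation subgroup is extraspecial of order $27$. So $\dl(\Gamma)=6$. Lemma \ref{finite}(b) gives an irreducible solvable subgroup of $\GL_8$ of derived length $8=\lambda(8)+c_p$.
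\end{example}

\underline{Proof of Theorem \ref{length}(c).}

We adapt two constructions which are familiar for abstract groups (compare \cite{Ne}). Let $H$ be an irreducible solvable subgroup of $\GL(V)$, with $\dim V=n$ and $\dl(H)=d\geq1$.

\begin{proof} Let $\Delta:=\AGL_2(\F_3)$, acting on the plane $\Omega:=\F_3^2$. The wreath product $X:=H^\Omega\rtimes\Delta$ is an irreducible solvable subgroup of $\GL_{9n}$. We claim that $\dl(X)\geq d+5$. The group $\D^i\Delta$ contains all point reflections for $i\leq3$, the group $\D^4\Delta$ consists of the translations, and $\D^5\Delta=1$.

For a point $h$ of $H$ over a $k$-algebra and distinct $v,w\in\Omega$, let $h_{vw}$ be the point of $H^\Omega$ with entries $h$ at $v$, $h^{-1}$ at $w$ and $1$ elsewhere. Let $u$ be the third point on the line through $v$ and $w$, and let $\sigma$ be the reflection in $u$. Then $h_{vw}=h_{uv}^{-1}\sigma h_{uv}\sigma^{-1}$. By induction, $\D^iX$ contains every $h_{vw}$ for $i\leq4$. If $\tau$ is a translation not parallel to that line, then $h_{vw}^{-1}\tau h_{vw}\tau^{-1}$ lies in $\D^5X$ and has entry $h$ at $w$. So the subgroup $\D^5X$ of $H^\Omega$ projects onto $H$, proving the claim.

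Since $\lambda(9n)=\lambda(n)+5$, Examples \ref{three} and \ref{eight} now show that the bound in (a) is attained for all $n=3\cdot9^r$ if $p=3$, and for all $n=8\cdot9^r$ otherwise.

Next let $Y:=U\rtimes H\subseteq\GL(k\oplus V\oplus k)$, where $U$ is the group of block upper unitriangular matrices. The algebra $\mathfrak u:=\Lie(U)=V\oplus V^*\oplus k$ is non-commutative, and is generated by $V$ and $V^*$. We show that $\mathfrak u\subseteq\Lie(\D^iY)$ for all $i\leq d$. Suppose this holds for some $i<d$. The group $\D^iH$ acts trivially on $\Lie(\D^iY)/\Lie(\D^{i+1}Y)$, but non-trivially on $V$ and on $V^*$. So the $H$-module $\Lie(\D^{i+1}Y)$ meets both of these irreducible modules non-trivially, and hence contains $\mathfrak u$.

Thus $\D^dY$ is non-commutative, and $\dl(Y)\geq d+2$. So for infinitely many $n$ there is a solvable subgroup of $\GL_{n+2}$ of derived length at least $\lambda(n)+c_p+2$. Since $\lambda(n+2)-\lambda(n)\to0$, the constant in (b) cannot be lowered.
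\end{proof}

\begin{thebibliography}{CGP}

\bibitem[Br]{Br} M.~Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. \textbf{94}, Amer. Math. Soc., 2017, 53--126.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[DG]{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

\bibitem[Di]{Di} J.~D.~Dixon, \emph{The solvable length of a solvable linear group}, Math. Z. \textbf{107} (1968), 151--158.

\bibitem[EM]{EM} S.~Eberhard and E.~Maini, \emph{The growth of residually soluble groups}, arXiv:2511.07018.

\bibitem[GM]{GM} E.~N.~Gilbert and E.~F.~Moore, \emph{Variable-length binary encodings}, Bell System Tech. J. \textbf{38} (1959), 933--967.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

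\bibitem[Mi]{Mi} J.~S.~Milne, \emph{Algebraic groups}, Cambridge University Press, 2017.

\bibitem[Ne]{Ne} M.~F.~Newman, \emph{The soluble length of soluble linear groups}, Math. Z. \textbf{127} (1972), 59--70.

\bibitem[Se1]{S1} D.~Sercombe, \emph{Unipotent normal subgroups of algebraic groups}, arXiv:2404.12221.

\bibitem[Se2]{S2} D.~Sercombe, \emph{The hypercenter of an algebraic group}, arXiv:2603.27617.

\bibitem[Su]{Su} D.~A.~Suprunenko, \emph{Matrix groups}, Transl. Math. Monogr. \textbf{45}, Amer. Math. Soc., 1976.

\bibitem[Vo]{Vo} D.~Voigt, \emph{Induzierte Darstellungen in der Theorie der endlichen, algebraischen Gruppen}, Lecture Notes in Math. \textbf{592}, Springer, 1977.

\bibitem[Za]{Za} H.~Zassenhaus, \emph{Beweis eines Satzes \"uber diskrete Gruppen}, Abh. Math. Sem. Univ. Hamburg \textbf{12} (1938), 289--312.

\end{thebibliography}

\end{document}
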